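\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Aut}{\underline{\operatorname{Aut}}^{\otimes}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\rep}{\mathsf{Rep}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}

\title{Existence of fibre functors for Tannakian categories\\ with semigroup actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

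\begin{document}
\maketitle

\begin{abstract}
Ovchinnikov and Wibmer proved that a Tannakian category with an action of a semigroup $G$ is the category of representations of a difference group scheme, provided that it has a neutral fibre functor compatible with $G$. We construct compatible fibre functors. One always exists over a difference ring, and over a regular difference field extension if $G$ is left cancellative. If $G$ is a finitely generated cancellative commutative semigroup or a virtually polycyclic group, and the base field is existentially closed, then one exists over the base field, so that the proviso can be deleted. The same holds for every left cancellative $G$ under a stronger closure condition. As an application, we obtain Picard--Vessiot extensions with any number of difference parameters. For two commuting parameters, we show that no algebraically closed field of constants of characteristic zero guarantees their existence.
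\end{abstract}

\section{Introduction}

The hypergeometric equation
$$z(1-z)y''+\big(c-(a+b+1)z\big)y'-aby=0$$
comes with three commuting operators, the shifts of $a$, $b$ and $c$. A Galois theory that takes them into account needs a field that contains a full set of solutions, has no new constants, and carries extensions of the three shifts that still commute. For a general linear differential equation, this last requirement is a real obstacle. In Example~\ref{ex:gauss}, it cannot be met for $y'=xy$, although the constants are algebraically closed.

In categorical terms, we have a semigroup $G$ acting on a field $k$ and on a Tannakian category $\C$ over $k$, and we are looking for a fibre functor compatible with the action, called a $G$-fibre functor. The main theorem of Ovchinnikov and Wibmer \cite[Section~3.4]{OW} says that, \emph{if} $\C$ has a $G$-fibre functor over $k$, then $\C$ is the category of representations of a group $k$-$G$-scheme. Kamensky's duality theorem for fields with operators \cite{Kam} makes the same kind of assumption. The construction of Picard--Vessiot rings with semigroup actions, which calls for verifying this assumption, is proposed as a problem in the introduction of \cite{OW}.

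Our main result, Theorem~\ref{theo:main}, assumes no compatibility between the action and any fibre functor. It shows the following.
\begin{itemize}
\item For all $G$ and $k$, the category $\C$ is the category of representations of a transitive groupoid $k$-$G$-scheme. The theorem of \cite{OW} is the case of a groupoid with base $\Spec k$.
\item If $G$ is left cancellative, then $\C$ has a $G$-fibre functor over a regular $G$-field extension of $k$. Every semigroup of endomorphisms of a field is left cancellative.
\item If, in addition, $k$ is closed in the sense of Definition~\ref{def:closed}, then $\C$ has a $G$-fibre functor over $k$ itself. No finite generation of $\C$ is needed. For $\N^n\times\Z/n_1\Z\times\dots\times\Z/n_r\Z$ and for virtually polycyclic groups, it is enough that $k$ be existentially closed in its regular extensions. For other countable $G$, such as the free products in \cite{OW}, we ask the same for countable systems of equations.
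\end{itemize}
The first statement is a fairly formal consequence of Deligne's theory, and the work lies in the other two. They yield Picard--Vessiot extensions with an action of any left cancellative semigroup over closed fields of constants (Corollary~\ref{cor:PV}). We make no claim of uniqueness.

Several cases and analogues were known. For trivial $G$, Deligne showed that every Tannakian category over an algebraically closed field is neutral \cite{Del11,Cou}. For $G=\N$, Picard--Vessiot rings over algebraically closed constants are constructed in \cite{WibChev,DHW,OW2}. Finite groups of parameters are treated in \cite{AOT}. The closest result is due to Gillet, Gorchinskiy and Ovchinnikov \cite{GGO} and concerns derivations in place of endomorphisms. Following \cite[6.20]{Del90}, they descend a fibre functor from a differential field to a finitely generated subalgebra and then specialize it. We are not aware of an earlier general existence theorem for $G$-fibre functors, even for $G=\N^2$.

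We borrow this strategy of descent and specialization, and we pass to arbitrary $\C$ by Zorn's lemma, as in \cite{Del11,Cou}. Two further steps are required. The first produces a $G$-fibre functor over a \emph{field}. It is an equivariant form of the construction of generic torsors from linear representations \cite{Serre}, carried out with algebras in $\C$ as in \cite[\S7]{Del90}. The second is a flatness theorem for torsors under difference groups. It rests on the kernels of the projections between Zariski closures, which Wibmer \cite{WibFin} and McGrath \cite{McG} used to prove finite generation of difference Hopf ideals for $\N$ and $\N^n$. Phung \cite{Phung} proved a related chain condition for virtually polycyclic groups. To handle these semigroups at once, we use orderings modelled on the nice enumerations of Ahlbrandt and Ziegler \cite{AZ}.

Section~\ref{sec:basic} collects the difference algebra. After a review in Section~\ref{sec:review}, we construct $G$-fibre functors over rings in Section~\ref{sec:rings} and over fields in Section~\ref{sec:fields}, and descend them in Section~\ref{sec:descent}. The main theorem is in Section~\ref{sec:main} and its application to differential equations in Section~\ref{sec:PV}. The examples of Section~\ref{sec:examples} show that the hypotheses cannot be omitted.

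\section{Basic Definitions}\label{sec:basic}

\subsection{Difference algebra}

Rings are commutative, and $G$ is a semigroup with identity $e$. It is \emph{left cancellative} if $hf=hg$ implies $f=g$. As in \cite{OW}, a \emph{$G$-ring} is a ring with a left action of $G$ by endomorphisms. We fix a $G$-field $k$. A $k$-$G$-algebra is \emph{generated} by a subset if the transforms of this subset generate it as a $k$-algebra. We write $k\{y_1,\dots,y_n\}_G$ for the polynomial ring in the variables $y_{i,g}$, with $h(y_{i,g})=y_{i,hg}$. Base change along $g$ is denoted by ${}^g(-)$. A field extension $L/k$ is \emph{regular} if $L\otimes_k\bar k$ is a domain.

\begin{defi}\label{def:closed}
The $G$-field $k$ is \emph{existentially closed in} a $G$-field extension $L$ if every finite system of $G$-polynomial equations over $k$ that is solvable in $L$ is solvable in $k$. For an infinite cardinal $\kappa$, we call $k$ \emph{$\kappa$-closed} if every system of fewer than $\kappa$ such equations that is solvable in some regular $G$-field extension is solvable in $k$. An $\aleph_0$-closed field is called \emph{pseudo $G$-closed}.
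\end{defi}

Existentially closed $G$-fields are pseudo $G$-closed. For trivial $G$, the pseudo $G$-closed fields are the pseudo algebraically closed fields.

\begin{lemma}\label{lem:closure}
Every $G$-field has a $\kappa$-closed regular $G$-field extension. If $G$ and $k$ are countable and $\kappa=\aleph_0$, it can be chosen countable.
\end{lemma}
\begin{proof}
Well-order the systems of fewer than $\kappa$ equations over $k$. For each in turn, replace the current field with a regular extension generated by a solution, if there is one, and take unions at limit stages. Repeat this procedure $\mu$ times, where $\mu$ is the least regular cardinal $\ge\kappa$. Regularity is transitive and passes to unions of chains. A system of fewer than $\kappa$ equations over the final field is defined at an earlier stage. If it is solvable in a regular extension of the final field, then it was solved when its turn came. In the countable case, there are countably many steps.
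\end{proof}

\subsection{Nice semigroups}

A reflexive transitive relation $\preceq$ is a \emph{well-quasi-order} if every infinite sequence has an infinite $\preceq$-ascending subsequence. Finite products of well-quasi-orders are well-quasi-orders. Every subset of a well-quasi-ordered set lies above finitely many of its elements.

\begin{defi}[cf.\ \cite{AZ}]
Given a well-order $<$ on $G$, write $f\preceq g$ if there is an $h\in G$ with
\begin{equation}\label{eq:nice}
hf=g\qquad\text{and}\qquad hf'<g\ \text{ for all }f'<f.
\end{equation}
We call $G$ \emph{nice} if $<$ can be chosen so that $\preceq$ is a well-quasi-order. For a nice $G$, we always use such an order.
\end{defi}

\begin{lemma}\label{lem:nice}
Finitely generated commutative semigroups and virtually polycyclic groups are nice, and so are finite direct products of nice semigroups.
\end{lemma}
\begin{proof}
Finite semigroups and $\N$ are nice. For a direct product, use the lexicographic order. A homomorphic image of a nice semigroup is nice: order its elements by their least preimages, and note that \eqref{eq:nice} for two least preimages implies \eqref{eq:nice} for their images. This covers all finitely generated commutative semigroups, including $\Z$.

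It remains to treat a group $G$ with a normal subgroup $N$ such that $N$ and $G/N$ are nice (compare \cite{Hall}). Choose a set-theoretic section $s\colon G/N\to G$ and order the elements $s(q)n$ first by $q$ and then by $n$. If $q\preceq q'$ and $n\preceq n'$, then $h=s(q')n'n^{-1}s(q)^{-1}$ shows that $s(q)n\preceq s(q')n'$.
\end{proof}

For $G=\N^n$, the next statement is the Ritt--Raudenbush--Cohn basis theorem \cite[Section~2.5]{Levin}. We adapt the classical argument.

\begin{lemma}\label{lem:basis}
Let $G$ be nice. Every $\Sigma\subset k\{y_1,\dots,y_n\}_G$ has a finite subset with the same zeros in all $G$-field extensions of $k$. Consequently, if $k$ is existentially closed in $L$, then every finitely generated $k$-$G$-subalgebra of $L$ has a morphism to $k$.
\end{lemma}
\begin{proof}
Write $\sim$ for having the same zeros. A union of a chain of counterexamples is a counterexample, so suppose that $\Sigma$ is a maximal one. For each $q\notin\Sigma$, there is a finite $F_q\subset\Sigma$ with $\Sigma\cup\{q\}\sim F_q\cup\{q\}$. If $q$ vanishes on the zeros of a finite $F\subset\Sigma$, then $q\in\Sigma$, as otherwise $\Sigma\sim F\cup F_q$. Hence $\Sigma$ is a $G$-stable ideal, and $1\notin\Sigma$. It is prime, since $q,q'\notin\Sigma$ and $qq'\in\Sigma$ would give $\Sigma\sim F_q\cup F_{q'}\cup\{qq'\}$.

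Order the $y_{i,g}$ first by $g$ and then by $i$. For a non-constant $p$, let $u_p$ be its greatest variable, $d_p$ its degree in $u_p$, and $I_p$ the coefficient of $u_p^{d_p}$. Rank polynomials lexicographically by $(u_p,d_p)$, with the constants lowest. Let $\Sigma^*$ be the set of non-constant $p\in\Sigma$ with $I_p\notin\Sigma$. As $G$ is nice, there is a finite $F\subset\Sigma^*$ with the following property. For each $p\in\Sigma^*$, there are $q\in F$ and $h\in G$ such that $d_q\le d_p$, $h(u_q)=u_p$, and $h$ sends the variables below $u_q$ to variables below $u_p$.

Put $I=\prod_{q\in F}I_q\notin\Sigma$. Some zero $a$ of $F\cup F_I$ is not a zero of $\Sigma$, and then $I(a)\neq0$. Take $p\in\Sigma$ of least rank with $p(a)\ne0$. If $I_p\in\Sigma$, then $I_p$ and $p-I_pu_p^{d_p}$ vanish at $a$ by minimality, which is impossible. So $p\in\Sigma^*$. With $q$ and $h$ as above,
$$h(I_q)\,p-I_p\,u_p^{d_p-d_q}\,h(q)\in\Sigma$$
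has lower rank than $p$, and its value at $a$ is $h(I_q(a))\,p(a)\neq0$. This is a contradiction. For the last assertion, let $\Sigma$ be the ideal of relations among the generators.
\end{proof}

\subsection{Difference groupoids and their representations}

\begin{defi}
A \emph{groupoid $k$-$G$-scheme} is an affine groupoid $P=\Spec\Lambda\rightrightarrows\Spec R$ over $k$ in which $R$ and $\Lambda$ are $k$-$G$-algebras and all structure maps commute with $G$. It is \emph{transitive} if $R\ne0$ and $\Lambda$ is faithfully flat over $R\otimes_kR$.
\end{defi}

We write $\rep(P)$ for the category of finitely generated projective $R$-modules with an action of $P$. Each $g\in G$ gives an endomorphism of the groupoid, and $G$ acts on $\rep(P)$ by the pullbacks $V\mapsto{}^gV$. For $R=k$, these are the group $k$-$G$-schemes and the categories of representations of \cite[Section~2]{OW}.

\section{Fibre Functors Compatible with Semigroup Actions}

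\subsection{Review of Tannakian categories}\label{sec:review}

Let $\C$ be a small rigid abelian (symmetric) tensor category with $\End(\one)=k$. A \emph{fibre functor over} a non-zero $k$-algebra $R$ is an exact $k$-linear tensor functor $\omega$ from $\C$ to $R$-modules, and $\C$ is \emph{Tannakian} if there is one. Fibre functors are faithful and have finitely generated projective values, so they can be base changed to any non-zero $R$-algebra. A morphism of tensor functors defined on $\C$ is an isomorphism. For these facts, see \cite[1.9, 2.7--2.10]{Del90}. A \emph{Tannakian subcategory} is a full subcategory containing $\one$ and closed under direct sums, tensor products, duals and subquotients. Exact functors are extended to the category $\Ind\C$ of ind-objects without change of notation.

For a ring $U$, let $P_\omega(U)$ be the set of triples $(s,t,p)$, where $s,t\colon R\to U$ are homomorphisms that agree on $k$ and $p\colon s^*\omega\to t^*\omega$ is a tensor isomorphism.

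\begin{theo}[{\cite[1.12, 1.13]{Del90}}]\label{theo:Deligne}
The functor $P_\omega$ is an affine groupoid $\Spec\Lambda$, faithfully flat over $R\otimes_kR$, and $\omega$ induces an equivalence $\C\to\rep(P_\omega)$. The representations of any such groupoid form a Tannakian category over $k$. Two fibre functors over fields become isomorphic over a common field extension.
\end{theo}

For $v\in\omega(Y)$ and $\xi\in\omega(Y)^\vee$, let $\langle\xi,v\rangle\in\Lambda$ be the matrix coefficient $p\mapsto\xi(p(v))$. We also write $s,t\colon R\to\Lambda$ for the two structure maps.

Suppose that $R=L$ is a field. Put $B=L\otimes_kL$, and regard $B$ and $\Lambda$ as $L$-algebras through $t$. Then $P_\omega$ is a left torsor over $B$ under the affine group $L$-scheme $H=\Aut(\omega)$. The exact contravariant functor $Y\mapsto\omega(Y^\vee)$ is represented by an ind-object $\A$:
$$\omega(Y)\xrightarrow{\ \sim\ }\Hom(Y^\vee,\A)=\Hom(\one,\A\otimes Y),\qquad v\mapsto\hat v.$$
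The rule $\hat v\cdot\hat w=\widehat{v\otimes w}$ makes $\A$ a commutative algebra. If $\eta$ is a fibre functor over a field, then $\eta(\A)$ is the coend of $\eta(Y)^\vee\otimes_k\omega(Y)$, which represents the tensor isomorphisms from $\omega$ to $\eta$ \cite[\S6]{Del90}. In particular,
\begin{equation}\label{eq:coend}
\omega(\A)=\Lambda,\qquad\omega(\hat v)(\xi)=\langle\xi,v\rangle,
\end{equation}
and the action of $H$ on $\omega(\A)$ comes from its action on $P_\omega$. We need two standard consequences.

\begin{lemma}\label{lem:standard}
In this situation, the following hold.
\begin{enumerate}
\item[(a)] $\Hom(\one,M)\otimes_kL=\omega(M)^H$ for all $M\in\Ind\C$.
\item[(b)] If $\C'$ is a Tannakian subcategory, then the coordinate ring of $P_{\omega|\C'}$ injects into $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $M=\A\otimes N$, both sides equal $\omega(N)\otimes_kL$, by the universal isomorphism $p$ and $\Lambda^H=B$. Every $M$ embeds in $\A\otimes M$, so it is the kernel of a morphism between objects of this form. Both sides are left exact.

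(b) The ind-object attached to $\omega|\C'$ is the largest subobject of $\A$ in $\Ind\C'$, since the two represent the same functor on $\C'$. Apply $\omega$ to the inclusion.
\end{proof}

\subsection{Fibre functors over difference rings}\label{sec:rings}

A \emph{$G$-$\otimes$-category over $k$} \cite[Section~3.3]{OW} is an abelian tensor category over $k$ with right exact tensor functors $T(g)$ that induce the given action on $k=\End(\one)$, together with tensor isomorphisms $c_{f,g}\colon T(f)T(g)\to T(fg)$ satisfying the associativity condition. Replacing the action with an isomorphic one, we assume that $T(e)$, $c_{e,g}$ and $c_{g,e}$ are identities. If the category is rigid, the $T(g)$ are exact \cite[2.10]{Del90}.

\begin{defi}
A \emph{$G$-Tannakian category} over $k$ is a $G$-$\otimes$-category over $k$ whose underlying tensor category is Tannakian. A \emph{$G$-fibre functor} over a $k$-$G$-algebra $R$ is a fibre functor $\omega$ over $R$ with additive maps $g\colon\omega(Y)\to\omega(T(g)Y)$, natural in $Y$, such that
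\begin{equation}\label{eq:rules}
g(rv)=g(r)g(v),\quad g(1)=1,\quad g(v\otimes w)=g(v)\otimes g(w),\quad f(g(v))=(fg)(v).
\end{equation}
Here $r\in R$, and the tensor constraints and $c_{f,g}$ are suppressed.
\end{defi}

The linearization ${}^g\omega\to\omega\circ T(g)$ is a morphism of tensor functors, hence an isomorphism. So \eqref{eq:rules} amounts to the structure of a $G$-$\otimes$-functor in the sense of \cite{OW}. In particular, $g$ sends bases to bases. A $G$-fibre functor can be base changed along any morphism of non-zero $k$-$G$-algebras. We call $\C$ \emph{neutral} if it has a $G$-fibre functor over $k$.

From now on, $\C$ is a $G$-Tannakian category over $k$.

\begin{prop}\label{prop:ring}
There is a $G$-fibre functor on $\C$ over some non-zero $k$-$G$-algebra. For every $G$-fibre functor $\omega$, the groupoid $P_\omega$ is a transitive groupoid $k$-$G$-scheme, and $\C\to\rep(P_\omega)$ is an equivalence of $G$-$\otimes$-categories.
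\end{prop}
\begin{proof}
Let $\eta$ be a fibre functor over a field $K$. Put $R=\prod_{g\in G}K$, with the action $(hr)_g=r_{gh}$ and the structure map $k\to R$, $a\mapsto(g(a))_g$. Define
$$\omega(Y)=\prod_{g\in G}\eta(T(g)Y),\qquad (hv)_g=\eta(c_{g,h})^{-1}(v_{gh}).$$
Each $\eta T(g)$ is a fibre functor over $K$, viewed as an extension of $k$ through $g$. By Theorem~\ref{theo:Deligne}, all the factors have the same dimension, so $\omega(Y)$ is free of finite rank. It follows factor by factor that $\omega$ is a fibre functor. The last rule in \eqref{eq:rules} is the associativity of $c$, and the others are immediate.

Now let $\omega$ be any $G$-fibre functor and $(s,t,p)\in P_\omega(U)$. Under ${}^g\omega\simeq\omega T(g)$, the maps $p_{T(g)Y}$ define a point $(sg,tg,p^g)$. This respects composition, and $(p^f)^g=p^{fg}$ by \eqref{eq:rules}. Thus $G$ acts on $\Lambda$, compatibly with the structure maps, and
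\begin{equation}\label{eq:coeff}
g\langle\xi,v\rangle=\langle g\xi,gv\rangle .
\end{equation}
By construction, ${}^g\omega(Y)\to\omega(T(g)Y)$ is an isomorphism of representations. So the equivalence of Theorem~\ref{theo:Deligne} is a $G$-$\otimes$-functor.
\end{proof}

\subsection{Fibre functors over difference fields}\label{sec:fields}

The ring $\prod_GK$ usually has no morphism to a $G$-field, so a different construction is needed. We give it in relative form. Let $\C'\subset\C$ be a Tannakian subcategory stable under all $T(g)$, and let $\omega'$ be a $G$-fibre functor on $\C'$ over $k$. A $G$-fibre functor $\omega$ on $\C$ over $R$ \emph{extends} $\omega'$ if $\omega|\C'\simeq\omega'\otimes_kR$ as $G$-fibre functors. We may always take for $\C'$ the direct sums of copies of $\one$, with $\omega'=\Hom(\one,-)$. Every $G$-fibre functor extends this \emph{trivial pair}.

\begin{prop}\label{prop:field}
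If $G$ is left cancellative, then $\omega'$ extends to a $G$-fibre functor on $\C$ over a regular $G$-field extension of $k$.
\end{prop}
\begin{proof}
By Theorem~\ref{theo:Deligne}, there is a fibre functor $\eta$ on $\C$ over an algebraically closed field $K$ with $\eta|\C'\simeq\omega'\otimes_kK$ as tensor functors. For $M\in\Ind\C$, let $M'$ be its largest subobject in $\Ind\C'$, and put $\Phi(M)=\omega'(M')$. The functor $\Phi$ is left exact and comes with products $\Phi(M)\otimes_k\Phi(N)\to\Phi(M\otimes N)$. The maps
$$g\colon\Phi(M)=\omega'(M')\longrightarrow\omega'\big(T(g)(M')\big)\longrightarrow\Phi(T(g)M)$$
satisfy \eqref{eq:rules}. They are injective, because the first arrow sends a basis to a basis and the second comes from a monomorphism.

\emph{The field.} Consider
$$V=\bigoplus_{g\in G}\ \bigoplus_{Y\in\C}\ \bigoplus_{i\in\N}T(g)Y,\qquad S=\Sym(V),\qquad R=\Phi(S).$$
The isomorphism $c_{h,g}$ maps the summand $(g,Y,i)$ of $T(h)V$ onto the summand $(hg,Y,i)$ of $V$. Since $G$ is left cancellative, this identifies $T(h)V$ with a direct summand of $V$. The induced algebra morphisms $\phi_h\colon T(h)S\to S$ are therefore monomorphisms. They satisfy $\phi_f\circ T(f)(\phi_g)=\phi_{fg}\circ c_{f,g}$ by the associativity of $c$. So the maps $\Phi(\phi_g)\circ g$ make $R$ a $k$-$G$-algebra on which $G$ acts injectively.

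Moreover, $R\otimes_kK\simeq\eta(S')$ is a subring of the polynomial ring $\eta(S)=\Sym_K\eta(V)$. Hence $R$ is a domain, and its field of fractions $L$ is a regular $G$-field extension of $k$.

\emph{The functor.} Put
$$\omega(Y)=\Phi(S\otimes Y)\otimes_RL.$$
Let $n=\dim\eta(Y)$. Choose $2n$ distinct summands of $V$, of which $n$ are copies of $Y^\vee$ and $n$ are copies of $Y$. The former give morphisms $\one\to S\otimes Y$, and the latter give morphisms $Y\to S$. We obtain $S$-linear morphisms
$$S^n\xrightarrow{\ u_Y\ }S\otimes Y\xrightarrow{\ w_Y\ }S^n.$$
In a basis of $\eta(Y)$, the maps $\eta(u_Y)$ and $\eta(w_Y)$ are square matrices whose $2n^2$ entries are independent variables of $\eta(S)$. So $w_Yu_Y$, which is a matrix over the ring $\Hom(\one,S)\subset R$, has a non-zero determinant $d_Y$.

Let $w'=\operatorname{adj}(w_Yu_Y)\,w_Y$. Then $w'u_Y=d_Y$. Also $u_Yw'=d_Y$, as one sees by applying the faithful functor $\eta$, since $\eta(S)$ is a domain. Thus $u_Y$ induces an isomorphism $L^n\to\omega(Y)$. For two objects $Y$ and $Z$, the morphism $u_Y\otimes_Su_Z$ is likewise invertible up to the factor $d_Yd_Z$. Hence the product map $\omega(Y)\otimes_L\omega(Z)\to\omega(Y\otimes Z)$ sends a basis to a basis. As $\omega(\one)=L$, we see that $\omega$ is a tensor functor. It is left exact and $\dim\omega(Y)=\dim\eta(Y)$, so it is exact.

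The maps
$$\Phi(S\otimes Y)\xrightarrow{\ g\ }\Phi\big(T(g)S\otimes T(g)Y\big)\xrightarrow{\Phi(\phi_g\otimes 1)}\Phi\big(S\otimes T(g)Y\big)$$
satisfy \eqref{eq:rules} over $R$ and extend to the localizations. So $\omega$ is a $G$-fibre functor. For $Y\in\C'$, the unit of $S$ gives a map $\omega'(Y)=\Phi(Y)\to\omega(Y)$. These maps respect products and $G$, and therefore induce an isomorphism $\omega'\otimes_kL\to\omega|\C'$.
\end{proof}

\subsection{Descent to finitely generated difference algebras}\label{sec:descent}

We keep $(\C',\omega')$, but do not assume that $G$ is cancellative.

\begin{prop}\label{prop:descent}
Suppose that $\C$ is generated, as a Tannakian category, by $\C'$ and the objects $T(g)X$, $g\in G$, for one object $X$. Let $\omega$ be a $G$-fibre functor over a $G$-field $L$ that extends $\omega'$. Then $\omega'$ extends to a $G$-fibre functor on $\C$ over a $k$-$G$-subalgebra $R\subset L$ generated by at most $\max(|G|,\aleph_0)$ elements. If $G$ is nice, then $R$ can be chosen finitely generated.
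\end{prop}
\begin{proof}
We use the notation $B$, $H$, $\A$ and $P=P_\omega=\Spec\Lambda$ of Section~\ref{sec:review}. Fix a well-order on $G$. We will write $P$ as a tower of torsors under algebraic groups and choose $R$ so that every step of the tower is defined over it.

\emph{Step 1: the tower.} Let $v_1,\dots,v_n$ be a basis of $\omega(X)$. Let $x_g\in\GL_n(\Lambda)$ be the matrix of the universal isomorphism $p$ on $T(g)X$ in the basis $g(v_1),\dots,g(v_n)$. By \eqref{eq:coeff},
$$h(x_g)=x_{hg}.$$
Let $H'=\Aut(\omega')$, a group scheme over $k$. Restriction to $\C'$ gives a morphism $P\to H'$, and the image of $k[H']$ in $\Lambda$ is $G$-stable. Put
$$\Pi=H'_L\times\prod_{g\in G}\GL_{n,L}.$$
The homomorphism $H\to\Pi$ has trivial kernel by the hypothesis on $X$, so it is a closed embedding \cite[15.3]{Wat}. Restriction to $\C'$ and the matrices $x_g$ define an $H$-equivariant morphism $x\colon P\to\Pi_B$. After the faithfully flat base change $B\to\Lambda$, it becomes the inclusion of the coset $H_\Lambda\cdot x$. So it is a closed embedding too.

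For a $k$-subalgebra $R\subset L$ and an initial segment $I\subset G$, put $B_R=R\otimes_kL\subset B$. Let $\Lambda_I(R)\subset\Lambda$ be the $B_R$-subalgebra generated by the image of $k[H']$ and the entries of $x_g^{\pm1}$, $g\in I$. Write $\Lambda_I=\Lambda_I(L)$ and $P_I=\Spec\Lambda_I$, so that $P_G=P$. Let $H_I$ be the image of $H$ in $H'_L\times\prod_{g\in I}\GL_{n,L}$. The subscripts $<g$ and $\le g$ denote the corresponding initial segments. Put
$$N_g=\ker\big(H_{\le g}\to H_{<g}\big)\subset\GL_{n,L},\qquad Q_g=N_g\backslash\GL_{n,L}.$$
The quotient $Q_g$ is a separated scheme of finite type over $L$, and $\GL_{n,L}\to Q_g$ is an $N_g$-torsor \cite[III, \S3, 5.4]{DG}.

Schematic images of morphisms of affine schemes commute with flat base change. So, over $\Lambda$, the scheme $P_I$ becomes a coset of $H_I$. As $H_{\le g}\to H_{<g}$ is faithfully flat \cite[14.1]{Wat}, it follows that $P_{\le g}\to P_{<g}$ is an $N_g$-torsor. The morphism $x_g\colon P_{\le g}\to\GL_{n,L}$ is $N_g$-equivariant. Hence its class $\bar x_g$ in $Q_g$ is a point of $Q_g(\Lambda_{<g})$, and
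\begin{equation}\label{eq:tower}
P_{\le g}=P_{<g}\times_{Q_g}\GL_{n,L}.
\end{equation}

\emph{Step 2: the choice of $R$.} Since $Q_g$ is separated, its points in any $L$-subalgebra of $\Lambda$ form a subset of $Q_g(\Lambda)$. We want a $k$-$G$-subalgebra $R$ such that, for all $g$,
\begin{equation}\label{eq:star}
\bar x_g\in Q_g\big(\Lambda_{<g}(R)\big).
\end{equation}
The ring $\Lambda_{<g}$ is the directed union of the $\Lambda_{<g}(R)$ with $R$ of finite type over $k$, and $Q_g$ is of finite type. So, for a single $g$, condition \eqref{eq:star} holds as soon as $R$ contains a certain finite set $F_g\subset L$. For general $G$, we let $R$ be generated by all the $F_g$.

Now let $G$ be nice. We first show that
\begin{equation}\label{eq:kernels}
N_g\subset{}^hN_f\quad\text{whenever $f,g,h$ satisfy \eqref{eq:nice}.}
\end{equation}
The ring $L[H]=\Lambda\otimes_BL$ inherits the action of $G$. Let $\mathfrak a_g\subset L[H]$ be the ideal of $\ker(H\to H_{<g})$. It is generated by the augmentation ideal of $k[H']$ and the entries of $x_{g'}-1$ for $g'<g$. Thus $h(\mathfrak a_f)\subset\mathfrak a_g$. This kernel is faithfully flat over $N_g$, so a function $q\in L[\GL_n]$ vanishes on $N_g$ if and only if $q(x_g)\in\mathfrak a_g$. If $q$ vanishes on $N_f$, then $({}^hq)(x_g)=h(q(x_f))\in\mathfrak a_g$. This proves \eqref{eq:kernels}.

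Call $g$ \emph{redundant} if there are $f<g$ and $h$ satisfying \eqref{eq:nice} with $N_g={}^hN_f$. All but finitely many elements are redundant. Otherwise, there would be non-redundant elements $g_1<g_2<\cdots$ with $g_i\preceq g_{i+1}$, say by means of $h_i$. By \eqref{eq:kernels}, $N_{g_{i+1}}\subsetneq{}^{h_i}N_{g_i}$. Over the field
$$\varinjlim\big(L\xrightarrow{h_1}L\xrightarrow{h_2}\cdots\big),$$
these groups would give an infinite strictly descending chain of closed subschemes of $\GL_n$, which is impossible.

Let $R$ be the $k$-$G$-algebra generated by the $F_g$ with $g$ not redundant. We prove \eqref{eq:star} by induction on $g$. Only a redundant $g$ needs an argument. With $f$ and $h$ as in the definition, $h$ maps $\Lambda_{<f}(R)$ into $\Lambda_{<g}(R)$, and $Q_g={}^hQ_f$. The map $Q_f(\Lambda)\to Q_g(\Lambda)$ induced by $h$ therefore sends $Q_f(\Lambda_{<f}(R))$ into $Q_g(\Lambda_{<g}(R))$. It sends $\bar x_f$ to $\bar x_g$, as required.

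\emph{Step 3: flatness.} We claim that, for every initial segment $I$,
\begin{equation}\label{eq:flat}
\Lambda_I(R)\text{ is faithfully flat over }B_R\quad\text{and}\quad\Lambda_I(R)\otimes_{B_R}B\xrightarrow{\ \sim\ }\Lambda_I.
\end{equation}
We use transfinite induction. The coordinate ring of $P_{\omega|\C'}$ is $B\otimes_kk[H']$. So Lemma~\ref{lem:standard}(b) gives $\Lambda_\emptyset(R)=B_R\otimes_kk[H']$, and \eqref{eq:flat} holds for $I=\emptyset$. Both properties pass to directed unions.

For the successor step, \eqref{eq:star} allows us to form
$$\Spec\Lambda_{<g}(R)\times_{Q_g}\GL_{n,L}.$$
This is a closed subscheme $\Spec E$ of $\GL_n$ over $\Lambda_{<g}(R)$, and it is faithfully flat over $\Lambda_{<g}(R)$. By \eqref{eq:tower},
$$E\otimes_{\Lambda_{<g}(R)}\Lambda_{<g}=\Lambda_{\le g}.$$
By flatness, $E$ injects into this ring. Its image is $\Lambda_{\le g}(R)$. So \eqref{eq:flat} for $<g$ implies \eqref{eq:flat} for $\le g$.

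\emph{Step 4: the functor.} Let $\A_R\subset\A$ be the subalgebra generated by the images of the morphisms $\hat v$, where $v$ runs through $R\subset\omega(\one)$, the spaces $\omega'(Y)$ for $Y\in\C'$, the bases $g(v_1),\dots,g(v_n)$, and their dual bases. By \eqref{eq:coend}, $\omega(\A_R)=\Lambda_G(R)$. In particular, $H$ acts on $Z=\Spec\Lambda_G(R)\subset\Pi_{B_R}$ by left translation.

By \eqref{eq:flat}, the coordinate ring of $Z\times_{B_R}Z$ injects into $\Lambda\otimes_B\Lambda$. The morphism $(z',z)\mapsto z'z^{-1}$ to $\Pi$ factors through $H$ on $P\times_BP$, hence also on $Z\times_{B_R}Z$. As $Z$ is faithfully flat over $B_R$, it is an $H$-torsor.

Define
$$\omega_R(Y)=\Hom(Y^\vee,\A_R)\subset\omega(Y).$$
These are $R$-submodules, and they are closed under the products of $\omega$. By Lemma~\ref{lem:standard}(a),
$$\omega_R(Y)\otimes_RB_R=\omega_R(Y)\otimes_kL=\big(\Lambda_G(R)\otimes_L\omega(Y)\big)^H.$$
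The right-hand side is the vector bundle associated with the torsor $Z$ and the representation $\omega(Y)$. It is thus an exact tensor functor of $Y$. Since $B_R$ is faithfully flat over $R$, it follows that $\omega_R$ is a fibre functor over $R$.

A vector $v\in\omega(Y)$ lies in $\omega_R(Y)$ if and only if $\omega(\hat v)$ takes values in $\omega(\A_R)$, that is, $\langle\xi,v\rangle\in\Lambda_G(R)$ for all $\xi$. The ring $\Lambda_G(R)$ is $G$-stable, and the $g\xi$ span $\omega(T(g)Y)^\vee$. So \eqref{eq:coeff} shows that $g$ maps $\omega_R(Y)$ into $\omega_R(T(g)Y)$, and $\omega_R$ is a $G$-fibre functor. Finally, the inclusions $\omega'(Y)\otimes_kR\subset\omega_R(Y)$ for $Y\in\C'$ form a morphism of tensor functors, so they are equalities.
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{theo}\label{theo:main}
Let $G$ be a semigroup, $k$ a $G$-field, and $\C$ a $G$-$\otimes$-category over $k$ whose underlying tensor category is Tannakian.
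\begin{enumerate}
\item[(1)] The category $\C$ has a $G$-fibre functor over a non-zero $k$-$G$-algebra. Every such functor $\omega$ induces an equivalence of $G$-$\otimes$-categories $\C\simeq\rep(P_\omega)$, where $P_\omega$ is a transitive groupoid $k$-$G$-scheme.
\item[(2)] If $G$ is left cancellative, then $\C$ has a $G$-fibre functor over a regular $G$-field extension of $k$.
\item[(3)] The category $\C$ has a $G$-fibre functor over $k$, and is therefore $G$-$\otimes$-equivalent to $\rep(H)$ for a group $k$-$G$-scheme $H$, in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is left cancellative and nice, and $k$ is pseudo $G$-closed;
\item[(b)] $G$ is left cancellative, and $k$ is $\kappa$-closed for some $\kappa>\max(|G|,\aleph_0)$;
\item[(c)] $G$ is nice, $\C$ is generated by the transforms of one object, and $\C$ has a $G$-fibre functor over a $G$-field in which $k$ is existentially closed.
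\end{enumerate}
In cases (a) and (b), every $G$-fibre functor over $k$ on a $G$-stable Tannakian subcategory extends to one on $\C$.
\end{enumerate}
\end{theo}
\begin{proof}
Part (1) is Proposition~\ref{prop:ring}. Part (2) is Proposition~\ref{prop:field} for the trivial pair. In case (3c), Proposition~\ref{prop:descent} for the trivial pair gives a $G$-fibre functor over a finitely generated $R$. By Lemma~\ref{lem:basis}, there is a morphism $R\to k$, and we base change along it.

In cases (3a) and (3b), consider the pairs $(\C',\omega')$ as in Section~\ref{sec:fields} that extend a given pair, for instance the trivial one. We take the values of $\omega'$ in a fixed small model of the category of finite-dimensional vector spaces, and order the pairs by restriction. The union of a chain is again a pair. Let $(\C',\omega')$ be maximal, and suppose that $X$ is an object outside $\C'$. The Tannakian subcategory $\C''$ generated by $\C'$ and the $T(g)X$ is $G$-stable.

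By Proposition~\ref{prop:field}, $\omega'$ extends to $\C''$ over a regular $G$-field extension $L$. By Proposition~\ref{prop:descent}, it extends over a subalgebra $R\subset L$ of the size stated there. In case (3a), Lemma~\ref{lem:basis} gives a morphism $R\to k$. In case (3b), the ideal of relations among the generators of $R$ has dimension at most $\max(|G|,\aleph_0)<\kappa$ over $k$. A basis of this ideal is a system of equations solvable in $L$, hence in $k$, and we again get a morphism $R\to k$.

Base change yields a $G$-fibre functor on $\C''$ over $k$ whose restriction to $\C'$ is isomorphic to $\omega'$. After transport of structure on the objects of $\C'$, this restriction equals $\omega'$. This contradicts maximality, so $\C'=\C$. In all three cases, the equivalence with $\rep(H)$ is part (1) for the algebra $k$, which is the theorem of \cite{OW}.
\end{proof}

We obtain a description of the categories $\rep(H)$ that does not mention fibre functors.

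\begin{cor}
Let $G$ and $k$ be as in (3a) or (3b), with $k$ of characteristic zero. A small rigid $G$-$\otimes$-category over $k$ is equivalent to $\rep(H)$ for a group $k$-$G$-scheme $H$ if and only if each of its objects has a vanishing exterior power.
\end{cor}
\begin{proof}
By \cite[7.1]{Del90}, this condition holds if and only if the underlying tensor category is Tannakian.
\end{proof}

\subsection{Picard--Vessiot extensions with semigroup actions}\label{sec:PV}

Let $K$ be a $G$-field of characteristic zero with a derivation $\partial$ that commutes with $G$, and let $k=K^\partial$. Let $A$ be an $n\times n$ matrix over $K$.

\begin{defi}[cf.\ \cite{DHW}]
A \emph{$G$-Picard--Vessiot extension} for $\partial y=Ay$ is a $G$-field extension $F$ of $K$, with an extension of $\partial$ that commutes with $G$, such that $F^\partial=k$ and $F$ is generated as a $G$-field over $K$ by the entries of a matrix $W\in\GL_n(F)$ with $\partial W=AW$.
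\end{defi}

Let $M=K^n$, with the operator $\partial-A$. Let $\C_M$ be the Tannakian category of differential modules generated by the ${}^gM$. It is $G$-Tannakian over $k$, and the forgetful functor $\eta$ is a $G$-fibre functor over $K$.

\begin{cor}\label{cor:PV}
If $\C_M$ is neutral, then $\partial y=Ay$ has a $G$-Picard--Vessiot extension. This holds for every $A$ if $G$ and $k$ are as in (3a) or (3b), or if $G$ is nice and $k$ is existentially closed in $K$ as a $G$-field.
\end{cor}
\begin{proof}
The second assertion follows from Theorem~\ref{theo:main}(3). For the first, we add the action of $G$ to the construction of \cite[\S9]{Del90}. Let $\omega$ be a $G$-fibre functor over $k$, let $\A$ be its algebra, and put $U=\eta(\A)$. This is a differential $K$-algebra with $U^\partial=\Hom(\one,\A)=k$.

There are unique morphisms $\phi_g\colon T(g)\A\to\A$ with $\phi_g\circ T(g)(\hat v)=\widehat{g(v)}$ for all $v$. By \eqref{eq:rules}, the composites $U\to{}^gU\xrightarrow{\eta(\phi_g)}U$ make $U$ a $K$-$G$-algebra. Both arrows commute with $\partial$.

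The scheme $\Spec U$ is the torsor of tensor isomorphisms from $\omega\otimes_kK$ to $\eta$. So a basis of $\omega(M)=(U\otimes_KM)^\partial$ gives a matrix $W\in\GL_n(U)$ with $\partial W=AW$, and $g(W)$ is the matrix of the universal isomorphism on ${}^gM$. As in Step~1 of Proposition~\ref{prop:descent}, these matrices define a closed embedding of $\Spec U$ into $\prod_G\GL_n$. Hence the entries of the $g(W)^{\pm1}$ generate $U$.

A non-zero differential ideal of $U$ contains the image of $\hat v$ for some non-zero $v\in\omega(Y)$. Choose $\xi\in\omega(Y^\vee)$ with $\xi(v)=1$. The composite $\one\to Y^\vee\otimes Y\xrightarrow{\hat v\cdot\hat\xi}\A$ is the unit, so the ideal contains $1$. Thus $U$ is $\partial$-simple, and therefore a domain \cite[Lemma~1.17]{vdPS}. Each $g$ is injective on $U$, because its kernel is a differential ideal. So $G$ acts on the field of fractions $F$ of $U$. The ideal of denominators of a constant of $F$ is a non-zero differential ideal, whence $F^\partial=U^\partial=k$.
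\end{proof}

\subsection{More on the hypotheses}\label{sec:examples}

In Theorem~\ref{theo:main}(3a), ``pseudo $G$-closed'' cannot be replaced with ``algebraically closed''.

\begin{ex}\label{ex:gauss}
Let $G=\N^2$, with generators $\sigma_1$ and $\sigma_2$, and let $k$ be any $G$-field of characteristic zero. The elements $x$, $a=\exp(x)$ and $b=\exp(x^2)$ of $k((x))$ are algebraically independent over $k$. The field $K=k(x,a,b)$ is stable under $\partial=d/dx$ and has constants $k$. Extend the action from $k$ to $K$ by
$$\sigma_1\colon(x,a,b)\mapsto(x+1,\,a,\,a^2b),\qquad\sigma_2\colon(x,a,b)\mapsto(x,\,-a,\,b).$$
A check on the generators shows that $\sigma_1$, $\sigma_2$ and $\partial$ commute.

Suppose that $k$ is algebraically closed and that $y\ne0$ solves $\partial y=xy$ in a $G$-Picard--Vessiot extension. Then $y^2/b$ is a constant, and after scaling we have $y^2=b$. So $\sigma_1(y)=\varepsilon_1ay$ and $\sigma_2(y)=\varepsilon_2y$ with $\varepsilon_i=\pm1$. This gives
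$$\sigma_1\sigma_2(y)=\varepsilon_1\varepsilon_2\,ay=-\sigma_2\sigma_1(y),$$
a contradiction. By Corollary~\ref{cor:PV}, \emph{every} algebraically closed $\N^2$-field of characteristic zero therefore carries a non-neutral $\N^2$-Tannakian category. If $k$ is pseudo $G$-closed instead, the same equation does have a $G$-Picard--Vessiot extension, in which $y^2/b$ is a non-square of $k$.
\end{ex}

For the remaining examples, let $\operatorname{char}k\neq2$, and let $z\colon G\times G\to\{\pm1\}$ be a normalized $2$-cocycle. Let $\C_z$ be the category of finite-dimensional $\Z$-graded $k$-vector spaces, with $T(g)V={}^gV$ and with the usual $c_{f,g}$ multiplied by $z(f,g)^d$ in degree $d$. Suppose that $\omega$ is a $G$-fibre functor over a $G$-field $L$. Let $v$ be a basis of its value on $k$ placed in degree $1$. Then $g(v)=\lambda_gv$ with $\lambda_g\in L^\times$, and \eqref{eq:rules} gives
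\begin{equation}\label{eq:cob}
z(f,g)=\lambda_f\,f(\lambda_g)\,\lambda_{fg}^{-1}.
\end{equation}

\begin{ex}
Cancellativity cannot be omitted from parts (2), (3a) or (3b). Let $G$ consist of $e$ and the four pairs $(i,j)\in\{0,1\}^2$, with $(i,j)(i',j')=(i,j')$. Put $z\big((i,j),(i',j')\big)=(-1)^{ji'}$. All elements of $G$ are idempotent, so $G$ acts trivially on every field. Taking $f=g$ in \eqref{eq:cob} gives $\lambda_{(i,j)}=(-1)^{ij}$. Taking $f=(0,1)$ and $g=(1,0)$ then gives $-1=1$. So $\C_z$ has no $G$-fibre functor over any $G$-field.
\end{ex}

\begin{ex}
Niceness cannot be omitted from (3a), even for finitely generated metabelian groups. Let $G=\Z[t^{\pm1}]\rtimes\Z$, where $1\in\Z$ acts as multiplication by $t$. Let $k$ be a countable pseudo $G$-closed field (Lemma~\ref{lem:closure}). For a set $J$ of positive integers, the bilinear form
$$\beta_J\Big(\sum a_it^i,\sum a'_it^i\Big)=\sum_{i\in\Z,\ j\in J}a_ia'_{i+j}$$
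is $t$-invariant. So $z_J\big((a,m),(a',m')\big)=(-1)^{\beta_J(a,\,t^ma')}$ is a cocycle.

If $\C_{z_J}$ is neutral, then \eqref{eq:cob} gives a crossed homomorphism $G\to k^\times/\{\pm1\}$. There are only countably many of these, since $G$ is finitely generated. If $J$ and $J'$ give the same one, then $z_Jz_{J'}$ is the coboundary of a function with values $\pm1$, so it is symmetric on commuting elements. Evaluating on $(1,0)$ and $(t^j,0)$ shows that $J=J'$. Hence $\C_{z_J}$ is non-neutral for all but countably many $J$.
\end{ex}

\end{document}
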